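# Sharp dimension bounds for attractors of parabolic equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezounenko proved that a class of parabolic equations with discrete state-dependent delay has a compact global attractor, under an additional invariance hypothesis. Chueshov and Rezounenko later proved finite dimensionality, without an explicit bound. We determine, up to constants, the largest possible dimension of the attractor in terms of the spectrum, the maximal delay, and the bounds on the nonlinearity and on the delay functional. The upper bound needs neither the invariance hypothesis nor differentiability, and it also covers local nonlinearities. Examples show that every term in the bound is necessary.

## 1. Setting and results

### 1.1 The equation

Let $H$ be a real Hilbert space with norm $\|\cdot\|$ and orthonormal basis $(e_k)$. Let $Ae_k=\lambda_ke_k$, where $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Fix weights $a_1\ge a_2\ge\dots>0$ with $\inf_k a_k\lambda_k>0$. Let $E$ be the completion of $H$ in the norm
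$$\|v\|_E^2=\sum_k a_k^2\langle v,e_k\rangle^2 .$$
For $r>0$ put $\mathcal C=C([-r,0];E)$ and $u_t=u(t+\cdot)|_{[-r,0]}$. We study
$$\dot u+Au=g_u(t):=f\big(u(t-\eta(u_t))\big),\tag{1}$$
where $f:E\to H$ and $\eta:\mathcal C\to[0,r]$ satisfy
$$\|f(v)\|\le M,\qquad \|f(v)-f(w)\|\le L\|v-w\|_E,\qquad |\eta(\varphi)-\eta(\psi)|\le \ell\|\varphi-\psi\|_{\mathcal C}.\tag{2}$$
Here $M,L>0$ and $\ell\ge0$. Solutions are continuous $E$-valued mild solutions. There are two main cases, both with $H=L^2(\Omega)$.

* **The nonlocal case** is the equation $\dot u+A_0u+du=b(Bu(t-\eta(u_t)))$ of [R], under its hypotheses (H.B) and (H.$\eta$). Here $A=A_0+d$, $\|v\|_E=\|A_0^{-1/2}v\|$, $M=M_b|\Omega|^{1/2}$, $L=L_bL_B$ and $\ell=L_\eta$. As in the proofs in [R], $|b|\le M_b$ and $L_b$ is a Lipschitz constant of $b$.
* **The local case** is $a_k\equiv1$. It includes $f(v)(x)=b(v(x))$ for every bounded Lipschitz $b$, such as Nicholson's birth function $b(s)=ps_+e^{-s_+}$.

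We will sometimes assume that, for some $\beta\in(0,1]$,
$$a_k\le a_1(\lambda_1/\lambda_k)^\beta\quad\text{for all }k.\tag{3}$$
In the nonlocal case $a_k=(\lambda_k-d)^{-1/2}$, so (3) holds with $\beta=1/2$.

Let $\mathcal K$ be the set of bounded solutions $\mathbb R\to E$, and put
$$\mathcal A=\{u_0:u\in\mathcal K\},\qquad Y=C([-r,0];D(A^{1/2}))\cap C^1([-r,0];D(A^{-1/2})).$$
The following preliminary facts are proved in Section 2 by standard methods.

**Proposition 1.** *Assume (2).*

(a) *Every $\varphi\in\mathcal C$ is the initial history of a global solution. The set $\mathcal A$ is nonempty and compact in $Y$. It attracts all solutions in the norm of $Y$, uniformly for $\varphi$ in bounded subsets of $\mathcal C$.*

(b) *Every $u\in\mathcal K$ is Lipschitz from $\mathbb R$ to $E$ with constant*
$$V=a_1M(5+8\log Z),\qquad Z=2+4\frac{La_1}{\lambda_1}(1+4\ell a_1M)^{1/2}.$$
*Under (3) one may instead take $V=(2+1/\beta)a_1M$.*

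(c) *Solutions starting in $\mathcal A$ are unique. The Hausdorff dimension $\dim_H\mathcal A$ and the upper box (fractal) dimension $\dim_B\mathcal A$ do not depend on whether the norm of $\mathcal C$ or of $Y$ is used.*

(d) *If $La_1<\lambda_1$, then $\mathcal A$ is a point.*

In the nonlocal case, $\mathcal A$ is the attractor of [R, Theorem 2] whenever that theorem applies. Up to constants, the metric used there lies between those of $\mathcal C$ and $Y$.

### 1.2 Previous results

Rezounenko [R] proved the existence of a compact attractor under an invariance hypothesis called (H.I). Further results on well-posedness and long-time behaviour are in [RZ, KR, HFW, W].

The strongest dimension result I know for parabolic equations with state-dependent delay is due to Chueshov and Rezounenko [CR]. Without (H.I), they obtain global and exponential attractors of finite fractal dimension. They allow an undelayed nonlinearity and linear growth of $f$, which I do not consider. Their theorem gives no explicit upper bound and no lower bound. It also requires $f$ to be Lipschitz in negative-order norms, which excludes nonlinear local terms $b(v(x))$.

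For constant delays, Hu and Caraballo [HC] give upper bounds in terms of exponential dichotomy constants. Anikushin [A] gives effective bounds for differentiable ordinary delay equations, which are linear in the delay for the Mackey–Glass equation. Explicit bounds for nonsmooth reaction–diffusion equations without delay are in [PPZ].

### 1.3 New results

Put $S_k=(a_1^2+\dots+a_k^2)^{1/2}$. For $L,K\ge0$ define
$$\mu_k=La_k+K\frac{a_k^2}{S_k},\qquad \mathcal R(L,K)=\sum_{k:\ \lambda_k\le\mu_k}\mu_k .$$
Since $\mu_k$ is nonincreasing, the sum runs over a finite initial segment of indices.

**Theorem A (upper bound).** *For every $r>0$ and all $f,\eta$ satisfying (2),*
$$\dim_B\mathcal A\le 23\,(r+\lambda_1^{-1})\,\mathcal R(16L,\,16L\ell V).$$

**Theorem B (lower bound).** *For each $r_0\in(0,1]$ there is $c>0$, depending only on $r_0$, with the following property. If $r\lambda_1\ge r_0$ and $cLa_1\ge\lambda_1$, then some $f,\eta$ satisfying (2) have*
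$$\dim_H\mathcal A\ge r\,\mathcal R(cL,cK),\qquad K=a_1ML\ell .$$

Let $\mathcal D$ be the supremum of $\dim\mathcal A$ over all $f,\eta$ satisfying (2), for either notion of dimension. Under (3) and the hypotheses of Theorem B, the two theorems give
$$\boxed{\,r\,\mathcal R(cL,cK)\ \le\ \mathcal D\ \le\ r\,\mathcal R(CL,CK),\qquad K=a_1ML\ell\,}$$
with $c,C$ depending only on $r_0$ and $\beta$. In particular, this holds for every operator allowed in [R], with constants independent of the operator. By Proposition 1(d), a lower bound on $La_1/\lambda_1$ is necessary.

**Corollary C.** *Let $A=-\Delta+d$, $d\ge0$, with Dirichlet conditions on a smooth bounded domain $\Omega\subset\mathbb R^n$. Let $r,L,K$ be as in Theorem B. In the nonlocal case,*
$$\mathcal D\asymp r\cdot\begin{cases}L\log(2+L)+K,&n=1,\\ L^{4/3}+K\sqrt{\log(2+K)},&n=2,\\ L^{(n+2)/3}+K^{(2n+4)/(n+6)},&n\ge3.\end{cases}$$
*In the local case,*
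$$r\Big[L^{1+n/2}+K^{\frac{2n+4}{n+4}}\Big]\lesssim\mathcal D\lesssim r\Big[L^{1+n/2}+\big(K\log(2+L+K)\big)^{\frac{2n+4}{n+4}}\Big].$$
*The implied constants depend only on $\Omega$, $d$ and $r_0$.*

Thus, with $r,M,L$ fixed, the state dependence of the delay can make the dimension arbitrarily large, and the corollary gives the rate. Sharpness refers to the class (2); an individual equation may have a smaller attractor.

The upper bound is proved with a random observer that follows each trajectory of the attractor with controlled probability. The link between packing numbers and small-ball probabilities is familiar from Kuelbs and Li [KL], and observers are used for entropy estimates in [MP].

The lower bound uses two examples. The first counts unstable directions, following Babin and Vishik [BV]. In the second, the delay functional stores an error-correcting code in a family of periodic orbits.

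The function $\mathcal R$ is nondecreasing in each variable. For $0\le t\le1$ it satisfies
$$\mathcal R(tL,tK)\le t\,\mathcal R(L,K),\qquad \mathcal R(L,K)\le\mathcal R(2L,0)+\mathcal R(0,2K).\tag{4}$$
The second inequality holds because $\mu_k$ is at most twice its larger summand. Since $a_k^2=S_k^2-S_{k-1}^2$, we also have
$$S_m\le\sum_{k\le m}a_k^2/S_k\le2S_m.\tag{5}$$

## 2. Proof of Proposition 1

For $0\le\alpha\le1$ we have $\|A^\alpha e^{-sA}\|\le s^{-\alpha}$, and $\|A^\alpha e^{-sA}\|\le\lambda_1^\alpha e^{-\lambda_1s}$ when $s\ge1/\lambda_1$. Let $w(t)=\int_{t_0}^te^{-(t-s)A}g(s)\,ds$, where $\|g\|\le M$ and $t_0\ge-\infty$. For $\alpha<1$ and $h>0$ it follows that
$$\|A^\alpha w(t)\|\le\Big(1+\frac1{1-\alpha}\Big)M\lambda_1^{\alpha-1},\qquad \|w(t+h)-w(t)\|\le4M(h/\lambda_1)^{1/2}.\tag{6}$$
For the second estimate, bound the increment by $h^{1/2}\|A^{1/2}w(t)\|+M\min(h,1/\lambda_1)$. Every $u\in\mathcal K$ has this form, with $t_0=-\infty$ and $g=g_u$. In particular, $\|u(t)\|\le M/\lambda_1$.

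**(a)** The map $\varphi\mapsto f(\varphi(-\eta(\varphi)))$ is bounded and continuous from $\mathcal C$ to $H$. By (6) and the Arzelà–Ascoli theorem, Schauder's theorem gives a solution on $[0,1]$. Repeating this gives a bounded global solution.

Take solutions $u^j$ with bounded initial data, and times $t_j\to\infty$. Since $E\subset D(A^{-1})$, the terms $e^{-tA}u^j(0)$ tend to zero in $D(A)$ as $t\to\infty$, uniformly in $j$. By (6) with $\alpha=3/4$, a subsequence of $u^j(t_j+\cdot)$ converges in $D(A^{1/2})$, locally uniformly on $\mathbb R$. The forcing terms then converge locally uniformly in $H$, and the derivatives in $D(A^{-1/2})$. The limit belongs to $\mathcal K$. This proves attraction and $\mathcal A\neq\emptyset$. The same argument for sequences in $\mathcal K$ proves compactness.

**(b)** Under (3),
$$\|\dot u\|_E\le a_1M+a_1\lambda_1^\beta\|A^{1-\beta}u\|\le(2+1/\beta)a_1M.$$

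In general we use a Hölder bootstrap, as in [KR]. Put $\tau_u(t)=t-\eta(u_t)$. For $h\le1/\lambda_1$, (6) gives
$$|\tau_u(t+h)-\tau_u(t)|\le(1+4\ell a_1M)(h/\lambda_1)^{1/2}.$$
Using (6) again, $\|g_u(t+h)-g_u(t)\|\le M\min\{2,Z(\lambda_1h)^{1/4}\}$. Hence
$$\|\dot u(t)\|=\Big\|\int_0^\infty Ae^{-sA}\big(g_u(t)-g_u(t-s)\big)ds\Big\|\le M\int_0^1\min\{2,Zs^{1/4}\}\frac{ds}s+M.$$
Splitting the integral at $s=Z^{-4}$ bounds this by $M(5+8\log Z)$.

**(c)** If $v\in\mathcal K$ and $u$ is any solution, then
$$\|g_u(t)-g_v(t)\|\le L(1+\ell V)\|u_t-v_t\|_{\mathcal C}.$$
Gronwall's lemma gives uniqueness and Lipschitz dependence in $\mathcal C$. By Duhamel's formula, the first estimate in (6) and the equation, $u_0\mapsto u_{r+1}$ is a Lipschitz map of $(\mathcal A,\mathcal C)$ onto $(\mathcal A,Y)$. Since $Y$ embeds continuously in $\mathcal C$, the dimensions agree.

**(d)** The map $A^{-1}f$ is a contraction of $E$, so there is an equilibrium $w$. For $u\in\mathcal K$, Duhamel's formula gives
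$$\sup_t\|u(t)-w\|_E\le(La_1/\lambda_1)\sup_t\|u(t)-w\|_E.$$
Thus $u\equiv w$. ∎

## 3. Proof of Theorem A

In this section $K=L\ell V$, and $\mu_k$ is defined with this $K$. Let $m$ be the number of indices with $\lambda_k\le16\mu_k$. If $m=0$, Proposition 1(d) applies. Assume $m\ge1$ and put
$$Q=\sum_{k\le m}a_k,\qquad S=S_m,\qquad R=LQ+KS,\qquad\gamma=\frac1{2(r+1/\lambda_1)}.$$
Then $\gamma\le\lambda_1/2$ and $e^{\gamma r}\le2$. By (5),
$$\mu_1\le R\le\sum_{k\le m}\mu_k=\tfrac1{16}\mathcal R(16L,16K).$$
It therefore suffices to prove that $\dim_B\mathcal A\le180R/\gamma$.

For $N>m$, let $\Pi$ be the orthogonal projection onto $\operatorname{span}(e_1,\dots,e_N)$, which we identify with Euclidean $\mathbb R^N$. No constant below depends on $N$.

### 3.1 The effect of a change of delay

**Lemma 2.** *Let $v\in\mathcal K$, $t\in\mathbb R$ and $\delta>0$. There is a positive semidefinite $N\times N$ matrix $G=G_v(t,\delta)$, continuous in $(t,\delta)$, with $\operatorname{tr}G\le2K^2$ and the following property. If $u\in\mathcal K$ and $\|u_t-v_t\|_{\mathcal C}\le\delta$, then $\Pi(g_u(t)-g_v(t))=\delta(\xi+\xi')$, where*
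$$\|\xi\|\le L,\qquad\langle\xi',\zeta\rangle^2\le\langle G\zeta,\zeta\rangle\quad\text{for all }\zeta\in\mathbb R^N.\tag{7}$$

*Proof.* The curve $\Gamma(s)=\Pi f(v(s))$ is $LV$-Lipschitz. Write $\tau_u=\tau_u(t)$ and $\tau_v=\tau_v(t)$, and set
$$G=\frac\ell\delta\int_{\tau_v-\ell\delta}^{\tau_v+\ell\delta}\Gamma'(s)\otimes\Gamma'(s)\,ds .$$
Its trace is at most $2\ell^2L^2V^2$. Define
$$\delta\xi=\Pi\big(f(u(\tau_u))-f(v(\tau_u))\big),\qquad \delta\xi'=\Gamma(\tau_u)-\Gamma(\tau_v).$$
The bound on $\xi$ follows from (2). The bound on $\xi'$ follows from $|\tau_u-\tau_v|\le\ell\delta$ and the Cauchy–Schwarz inequality. ∎

### 3.2 A barrier

For $k\le m$, let $s_k>0$ be given by $s_k^2=(a_kQ)^{-1}+S^{-2}$. Put
$$q(z)=\sum_{m<k\le N}a_k^2z_k^2,\qquad\mathcal O=\{z\in\mathbb R^N:\ |z_k|<s_k\ (k\le m),\ q(z)<1\}.$$
Since $\sum_{k\le m}a_k^2s_k^2=2$, we have $\|z\|_E\le\sqrt3$ on $\mathcal O$. The smooth function
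$$\psi(z)=(1-q(z))^4\prod_{k\le m}\cos^4\frac{\pi z_k}{2s_k}$$
satisfies $0<\psi\le1$ on $\mathcal O$ and vanishes on $\partial\mathcal O$.

Split the indices into the blocks $\{1\},\dots,\{m\},\{m+1,\dots,N\}$. For a matrix $G\ge0$, let $\widetilde G\ge0$ be its block-diagonal part. Let $\Pi_m$ be the projection onto the first $m$ coordinates. Define
$$\widetilde C=R^{-1}(\widetilde G+L^2\Pi_m),\qquad C(G)=R^{-1}G+\widetilde C.$$

**Lemma 3.** *If $G\ge0$, $\operatorname{tr}G\le2K^2$ and (7) holds, then on $\mathcal O$*
$$\big\langle-(A-\gamma)z-8(\xi+\xi'),\nabla\psi\big\rangle+\tfrac12\operatorname{tr}\big(C(G)D^2\psi\big)\ge-180R\,\psi .$$

*Proof.* Write $\psi=e^{-\Phi}$, $\zeta=\nabla\Phi$ and $C=C(G)$. The left side divided by $\psi$ is
$$I=\langle(A-\gamma)z,\zeta\rangle+8\langle\xi+\xi',\zeta\rangle+\tfrac12\langle C\zeta,\zeta\rangle-\tfrac12\operatorname{tr}(CD^2\Phi).$$
The matrix $D^2\Phi$ is block diagonal and positive semidefinite. Hence $\operatorname{tr}(CD^2\Phi)\le2\operatorname{tr}(\widetilde CD^2\Phi)$. By (7) and Young's inequality,
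$$8|\langle\xi',\zeta\rangle|\le\frac{\langle G\zeta,\zeta\rangle}{2R}+32R,\qquad 8|\langle\xi,\Pi_m\zeta\rangle|\le\tfrac14\langle\widetilde C\zeta,\zeta\rangle+64R.$$
Therefore
$$I\ge-96R+\Big[\langle(A-\gamma)z,\zeta\rangle-8L\|\zeta-\Pi_m\zeta\|+\tfrac14\langle\widetilde C\zeta,\zeta\rangle-\operatorname{tr}(\widetilde CD^2\Phi)\Big].$$
The bracket is a sum over the blocks.

*The blocks $k\le m$.* The summand $\Phi_k=-4\log\cos(\pi z_k/2s_k)$ of $\Phi$ satisfies
$$z_k\Phi_k'\ge0,\qquad\tfrac14(\Phi_k')^2-\Phi_k''=-\pi^2/s_k^2.$$
Since $s_k^{-2}\le\min(a_kQ,S^2)$, these blocks contribute at least
$$-\frac{\pi^2}R\sum_{k\le m}\frac{G_{kk}+L^2}{s_k^2}\ge-\frac{\pi^2}R(2K^2S^2+L^2Q^2)\ge-2\pi^2R.$$

*The last block.* Here the summand of $\Phi$ is $-4\log(1-q)$. The two terms containing $\langle\widetilde C\nabla q,\nabla q\rangle$ cancel, and the contribution is
$$\frac4{1-q}\Big[\langle(A-\gamma)z,\nabla q\rangle-8L\|\nabla q\|-\operatorname{tr}(\widetilde CD^2q)\Big].$$
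The first term in this bracket is at least $\lambda_{m+1}q\ge16\mu_{m+1}q$. Using $R\ge KS\ge KS_{m+1}/\sqrt2$, we also get
$$8L\|\nabla q\|+\operatorname{tr}(\widetilde CD^2q)\le16La_{m+1}+\frac{4K^2a_{m+1}^2}R\le16\mu_{m+1}.$$
So this block contributes at least $-64\mu_{m+1}\ge-64R$.

Finally, $96+2\pi^2+64<180$. ∎

### 3.3 The observer

Choose $\varepsilon_0\ge a_1M/\lambda_1$ so large that $\|z\|\le M/(\lambda_1\varepsilon_0)$ implies $z\in\mathcal O$ and $\psi(z)\ge\frac12$. This choice is independent of $N$. Put $\varepsilon(t)=\varepsilon_0e^{-\gamma t}$.

Fix $T>0$ and a finite ordered set $U\subset\mathcal K$ such that
$$\|u_T-v_T\|_{\mathcal C}>8\varepsilon(T)\quad\text{for distinct }u,v\in U.\tag{8}$$
We will show that $\#U\le2e^{180RT}$. Choose $N$ so large that, for all $u\in\mathcal K$ and all $t$,
$$\|u(t)-\Pi u(t)\|_E\le a_1M/\lambda_{N+1}\le\varepsilon(T)/4.$$

Given a continuous path $y$ in $\mathbb R^N$ with $y(0)=0$, put $z^u=(y-\Pi u)/\varepsilon$. Call $u\in U$ *alive at time $t$* if $z^u([0,t])\subset\mathcal O$. Every $u$ is alive at time $0$, and $\psi(z^u(0))\ge\frac12$.

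Suppose $u$ and $v$ are both alive at a time $t\le T$. For $0\le s\le t$,
$$\|u(s)-v(s)\|_E\le(2\sqrt3+\tfrac12)\varepsilon(s)\le4\varepsilon(s).$$
The bound $4\varepsilon(s)$ also holds for $s<0$, by the choice of $\varepsilon_0$. Hence
$$\|u_t-v_t\|_{\mathcal C}\le8\varepsilon(t).\tag{9}$$

Now let $W$ be a Brownian motion in $\mathbb R^N$, and define a random path $y$ with $y(0)=0$ as follows. As long as $v$ is the first element of $U$ that is alive, let
$$dy=(-Ay+\Pi g_v(t))\,dt+\varepsilon(t)\,C_v(t)^{1/2}\,dW,\qquad C_v(t)=C\big(G_v(t,8\varepsilon(t))\big).$$
For fixed $v$, this is a linear equation with continuous deterministic coefficients. We switch to the next living element at the stopping time when $v$ dies. We stop at time $T$, or when no element is alive. There are at most $\#U$ switches, so $y$ is a well-defined continuous Itô process.

Fix $u\in U$. While $u$ is alive, (9) holds for $u$ and the current $v$. Lemma 2 then gives
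$$dz^u=\big[-(A-\gamma)z^u-8(\xi+\xi')\big]dt+C_v(t)^{1/2}dW,$$
with $\xi,\xi'$ satisfying (7). By Itô's formula and Lemma 3, the process $e^{180Rt}\psi(z^u(t))$, stopped when $u$ dies, is a bounded submartingale on $[0,T]$. It vanishes when $u$ dies. Thus
$$\tfrac12\le e^{180RT}\,\mathbb P(u\text{ is alive at time }T).$$
By (8) and (9), these events are disjoint for distinct $u\in U$. Summing over $U$ gives $\#U\le2e^{180RT}$.

Since $\mathcal A=\{u_T:u\in\mathcal K\}$, it follows that for every $T>0$ the set $\mathcal A$ is covered by at most $2e^{180RT}$ closed balls of radius $8\varepsilon_0e^{-\gamma T}$. Hence $\dim_B\mathcal A\le180R/\gamma$. ∎

## 4. Proof of Theorem B

From now on $K=a_1ML\ell$. We give two examples, which satisfy respectively
$$\dim_H\mathcal A\ge\tfrac r4\,\mathcal R(L/2,0)\qquad\text{and}\qquad\dim_H\mathcal A\ge c'r\,\mathcal R(0,\kappa K).\tag{10}$$
Here $c',\kappa>0$ depend only on $r_0$. By (4), the better of the two examples proves the theorem.

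### 4.1 Constant delay

Let $m$ be the number of indices with $2\lambda_k\le La_k$. Take $\eta\equiv r$. Let $f(v)$ be the nearest-point projection of $L\sum_{k\le m}a_k\langle v,e_k\rangle e_k$ onto the ball of radius $M$ in $H$. Then (2) holds. Near zero the equation is linear, and mode $k\le m$ has the characteristic equation
$$(z+\lambda_k)e^{rz}=La_k.$$

Put $y_k=(L^2a_k^2-\lambda_k^2)^{1/2}\ge\frac{\sqrt3}2La_k$. For $y\in[0,y_k]$ there is a unique $x(y)\ge0$ with
$$|x(y)+\lambda_k+iy|\,e^{rx(y)}=La_k.$$
It is continuous in $y$, and positive for $y<y_k$. The phase $\arg(x(y)+\lambda_k+iy)+ry$ runs continuously from $0$ to a value greater than $ry_k$. Each multiple of $2\pi$ in $[0,ry_k]$ therefore gives a root with positive real part. Counting conjugates, the number of such roots is at least
$$1+2\lfloor ry_k/2\pi\rfloor\ge rLa_k/8.$$

Small real linear combinations of the corresponding exponential solutions solve (1) for $t\le0$. By Proposition 1(a) they extend to elements of $\mathcal K$. Restriction to $[-r,0]$ is injective on these combinations, by analyticity. Thus $\mathcal A$ contains a ball of dimension at least $\frac r8\sum_{k\le m}La_k$. This is the first bound in (10).

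### 4.2 A Cantor set

For $\omega\in\mathbb R^D$, write $\|\omega\|_{\rm av}^2=D^{-1}\sum_i\omega_i^2$.

**Lemma 4.** *Index the coordinates of $\mathbb R^D$ by $(\mathbb Z/\nu)\times\mathcal P$, where $\nu\ge3$ and $\mathcal P$ is finite and nonempty. Every neighbourhood of $0$ contains a compact set $\Sigma$, invariant under the cyclic shift of $\mathbb Z/\nu$, such that $\dim_H\Sigma\ge D/13$ and*
$$\|\omega-\omega'\|_\infty\le5\|\omega-\omega'\|_{\rm av}\qquad(\omega,\omega'\in\Sigma).\tag{11}$$

*Proof.* We use the Gilbert–Varshamov argument. By Hoeffding's inequality, a Hamming ball of radius $D/4$ in $\{\pm1\}^D$ has at most $2^De^{-D/8}$ points. A maximal set $\mathcal W$ with pairwise Hamming distances at least $D/4$ therefore has at least $e^{D/8}$ elements. Let
$$\Sigma_0=\Big\{\sum_{j\ge0}5^{-j}w_j:\ w_j\in\mathcal W\Big\}.$$
If two expansions first differ at place $j$, their difference has $\|\cdot\|_\infty\le\frac52\,5^{-j}$ and $\|\cdot\|_{\rm av}\ge\frac12\,5^{-j}$. So $\Sigma_0$ satisfies (11). It is also bi-Lipschitz equivalent to $\mathcal W^{\mathbb N}$ with the metric $5^{-j}$. Its Hausdorff dimension is therefore $\log\#\mathcal W/\log5\ge D/13$.

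Let $\omega^*$ have the value $\cos(2\pi\sigma/\nu)$ on $\{\sigma\}\times\mathcal P$. The difference of two distinct shifts of $\omega^*$ is a nonzero sinusoid, so it satisfies $\|\cdot\|_\infty\le\sqrt2\|\cdot\|_{\rm av}$. For small $\delta>0$, the union of all shifts of $\omega^*+\delta\Sigma_0$ therefore satisfies (11). Rescale this union to obtain $\Sigma$. ∎

### 4.3 State-dependent delay

We first construct $f$ and a family of periodic functions $u^\omega$, each solving the equation with its own time-dependent delay $\eta^\omega(t)$. We then show that all these delays come from a single $\ell$-Lipschitz functional.

Rescaling time, $u$ and the norm of $E$ leaves the statement unchanged. We may therefore assume
$$\lambda_1=a_1=1,\qquad M=2,\qquad K=2L\ell,\qquad r\ge r_0.$$
Put
$$\theta=r_0/1200,\qquad\Lambda=5\cdot10^6,\qquad\kappa=\theta/(32\Lambda).$$
By taking $c\le\theta$ in the theorem, we may assume $L\ge1/\theta$.

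Let $m$ be the number of indices with $\lambda_k\le\kappa Ka_k^2/S_k$. If $m=0$ there is nothing to prove. Otherwise put
$$S=S_m,\qquad h=\frac\Lambda{L\ell S}.$$
For $k\le m$, let $d_k$ be the power of two in $[2S^2/a_k^2,\,4S^2/a_k^2)$. Then $2\le d_1\le\dots\le d_m$, and
$$\tfrac14<\sum_{k\le m}d_k^{-1}\le\tfrac12,\qquad\lambda_kd_kh\le\frac{8\Lambda\lambda_kS}{Ka_k^2}\le\frac\theta4 .\tag{12}$$

Choose pairwise disjoint residue classes of integers, one modulo each $d_k$. This can be done successively, since the classes chosen before step $k$ form a union of classes modulo $d_k$ of density less than one. Give the label $k$ to the integers in the $k$-th class.

**Step 1: the nonlinearity.** Let $X(t)=1-(1+2\theta)e^{-t}$. Then $X(0)=-2\theta$ and $\dot X=1-X$. Define $w'<w$ by $X(w')=\theta$ and $X(w)=2\theta$, and put $J=[w',w]$. Then $w\le8\theta$, $|J|\ge\theta$, and $\frac12\le\dot X\le1$ on $J$.

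Consider the *cells*
$$I_j=w'+[jh,(j+1)h]\subset J,\qquad0\le j<\lfloor\theta/h\rfloor.$$
Each cell inherits the label of $j$, if there is one. Divide each cell into equal *subcells* of a common length $h'$, chosen so small that $Lh'S\le1$.

Define an odd map $F:\mathbb R\to H$ as follows for $x\ge0$:

* $F(x)=-(x/\theta)e_1$ if $x\le\theta$;
* $F(x)=-e_1+L\operatorname{dist}(x,\partial X(I'))\,e_k$ if $x\in X(I')$, where $I'$ is a subcell of a cell with label $k$;
* $F(x)=-e_1$ otherwise.

Thus $F$ is a saturated negative feedback plus small tents of height at most $Lh'/2$. It is $L$-Lipschitz, and $\|F\|\le\frac32$. So $f(v)=F(\langle v,e_1\rangle)$ satisfies the conditions on $f$ in (2).

**Step 2: a clock.** This step is the classical construction of a slowly oscillating solution for saturated feedback. Put $\eta_0=60\theta$ and solve
$$\dot x+x=\langle F(X(t-\eta_0)),e_1\rangle,\qquad x(0)=-2\theta.$$
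On $[0,\eta_0]$ we have $x=X$ and $\frac12\le\dot x\le\frac32$, so $x(\eta_0)\in[28\theta,88\theta]$. On $[\eta_0,\eta_0+w]$ we have $|\dot x|\le3$, and hence
$$4\theta\le x\le112\theta\quad\text{on }[\eta_0,\eta_0+w].\tag{13}$$
Afterwards $\dot x=-1-x$. So $x$ decreases to $2\theta$, at a time $p/2\in(\eta_0+w,\,178\theta]$.

Extend $x|_{[0,p/2]}$ to $\mathbb R$ by $x(t+p/2)=-x(t)$. We have $x\ge2\theta$ on $[w,p/2]$, and therefore $x\le-2\theta$ on $[-\eta_0,0]$. It follows that $F(x(t-\eta_0))=F(X(t-\eta_0))$ on $[0,p/2]$. By oddness,
$$\dot x+x=\langle F(x(t-\eta_0)),e_1\rangle\quad\text{on }\mathbb R.$$

Let $u^0$ be the unique $p$-periodic solution of $\dot u+Au=F(x(t-\eta_0))$. Its first coordinate is $x$. In each mode, the coordinate of $Au^0$ is bounded by the supremum of the corresponding forcing coordinate. Hence $\|Au^0\|_E\le1+Lh'S/2\le\frac32$, and $\|\dot u^0\|_E\le3$.

Let $\bar x$ be the truncation of $x$ to $[-2\theta,2\theta]$. Since $p/2\le178\theta$,
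$$\bar x(s)-\bar x(0)\ge\min(s/2,4\theta)\ge s/45\qquad(0\le s\le p/2).\tag{14}$$
Put $\nu=\lfloor r/p\rfloor$ and $P=\nu p$. Then $\nu\ge3$ and $r/2\le P\le r$.

**Step 3: pulses.** Any $2d_k$ consecutive cells contain exactly one pair $(I_j,I_{j+d_k})$ with label $k$. For each $k$, take these pairs from successive groups of $2d_k$ cells. By (12), this gives at least $\theta/(4d_kh)$ pairs with label $k$, and their convex hulls are disjoint.

Let $\mathcal P$ be the set of all these pairs, and let $D=\nu\,\#\mathcal P$. By (12) and $p\le356\theta$,
$$D\ge\frac Pp\cdot\frac\theta{16h}\ge\frac P{6400\,h}.\tag{15}$$

Choose a 1-periodic Lipschitz function $\chi$ with values in $[0,1]$ and mean $1/8$, whose support in $[0,1]$ is a compact subset of $(0,\frac14)$. Put
$$\chi_j(s)=\mathbf 1_{I_j}(s)\,\chi\big((s-w')/h'\big),$$
so that $\int\chi_j=h/8$.

Let $i=(\sigma,(I_j,I_{j+d_k}))\in(\mathbb Z/\nu)\times\mathcal P$, and write $k(i)=k$. Define
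$$\xi_i(t)=\sum_{\sigma'\equiv\sigma\ (\mathrm{mod}\ \nu)}\big(\chi_j-e^{-\lambda_kd_kh}\chi_{j+d_k}\big)(t-\eta_0-\sigma'p).$$
The functions $\xi_i$ have disjoint supports, and $|\xi_i|\le1$.

Let $z_i$ be the $P$-periodic solution of $\dot z_i+\lambda_kz_i=L\xi_i$. The second pulse cancels the response to the first, because
$$\int e^{\lambda_ks}\big(\chi_j-e^{-\lambda_kd_kh}\chi_{j+d_k}\big)(s)\,ds=0.$$
Thus, modulo $P$, the function $z_i$ is supported in $\eta_0+\sigma p+\operatorname{conv}(I_j\cup I_{j+d_k})$. Consequently the functions $z_ie_{k(i)}$ are pairwise orthogonal in $L^2(0,P;E)$.

Between the two translated cells, $z_i\ge Le^{-\lambda_kd_kh}h/8\ge Lh/16$. This gap has length $(d_k-1)h\ge S^2h/a_k^2$. Therefore
$$\int_0^P\|z_ie_{k(i)}\|_E^2\,dt\ge\frac{L^2h^3S^2}{256}.\tag{16}$$

**Step 4: a family of periodic solutions.** For small $\omega\in\mathbb R^D$, put
$$u^\omega=u^0+\sum_i\omega_iz_ie_{k(i)},\qquad\xi^\omega=\sum_i\omega_i\xi_i.$$
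If $t-\eta_0\equiv s\pmod p$ with $s\in J$, set
$$\eta^\omega(t)=\eta_0+s-X^{-1}\big(X(s)+\xi^\omega(t)\big)=\eta_0+\log\Big(1-\frac{\xi^\omega(t)}{1-X(s)}\Big).$$
Otherwise set $\eta^\omega(t)=\eta_0$.

For $\omega$ in a sufficiently small cube centred at $0$, the following statements hold.

(i) *$\|\dot u^\omega\|_E\le4$, $\eta^\omega(t)\in[0,r]$, and $t\mapsto\eta^\omega(t)$ is $(\ell/90)$-Lipschitz.* Indeed, $u^\omega-u^0$ and $\eta^\omega-\eta_0$ tend to zero in Lipschitz norm as $\omega\to0$.

(ii) *$|\eta^\omega(t)-\eta^{\omega'}(t)|\le2\|\omega-\omega'\|_\infty$.* This follows from $\dot X\ge\frac12$ near $J$.

(iii) *The truncation of $\langle u^\omega,e_1\rangle$ to $[-2\theta,2\theta]$ equals $\bar x$.* Indeed, $u^\omega$ differs from $u^0$ only on $\eta_0+J+p\mathbb Z$, where $x\ge4\theta$ by (13). In particular, $f(u^\omega(t))=F(x(t))$ for all $t$.

(iv) *$\dot u^\omega+Au^\omega=f\big(u^\omega(t-\eta^\omega(t))\big)$.* To see this, note that by construction
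$$x(t-\eta^\omega(t))=x(t-\eta_0)+\xi^\omega(t).$$
Since $\frac12\le\dot X\le1$ on $J$, the first quarter of each subcell is mapped by $X$ into the rising half of its tent. So for $t\in\operatorname{supp}\xi_i$, the point $x(t-\eta_0)$ lies in a fixed compact subset of an open set on which $F'=Le_{k(i)}$. For small $\omega$ we obtain
$$F\big(x(t-\eta^\omega(t))\big)=F(x(t-\eta_0))+L\sum_i\omega_i\xi_i(t)e_{k(i)}=\dot u^\omega+Au^\omega .$$
Now apply (iii).

Take $\Sigma$ from Lemma 4 inside this cube. Let $\omega,\omega'\in\Sigma$ and $t\in\mathbb R$. Since $P\le r$, orthogonality together with (16), (11) and (15) gives
$$\|u_t^\omega-u_t^{\omega'}\|_{\mathcal C}^2\ge\frac1P\int_0^P\|u^\omega-u^{\omega'}\|_E^2\,ds\ge\frac{L^2h^3S^2}{256P}\cdot\frac D{25}\|\omega-\omega'\|_\infty^2\ge\Big(\frac{LhS}{6400}\Big)^2\|\omega-\omega'\|_\infty^2 .$$
Since $LhS=\Lambda/\ell$, this says
$$\|\omega-\omega'\|_\infty\le\frac{6400\,\ell}\Lambda\,\|u_t^\omega-u_t^{\omega'}\|_{\mathcal C}.\tag{17}$$

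**Step 5: one delay functional.** We claim that for $\omega,\omega'\in\Sigma$ and $t,t'\in\mathbb R$,
$$|\eta^\omega(t)-\eta^{\omega'}(t')|\le\ell\Delta,\qquad\text{where }\Delta=\|u_t^\omega-u_{t'}^{\omega'}\|_{\mathcal C}.\tag{18}$$

A time shift by $p$ acts on the pair $(u^\omega,\eta^\omega)$ as a cyclic shift of $\omega$, and $\Sigma$ is invariant under that shift. After shifting, and exchanging the two pairs if necessary, we may assume $0\le t'-t\le p/2$.

Evaluate both histories at a point $\vartheta\in[-r,0]$ with $t+\vartheta\in p\mathbb Z$. By (iii) and (14), $t'-t\le45\Delta$. By (i),
$$\|u_t^\omega-u_t^{\omega'}\|_{\mathcal C}\le\Delta+4(t'-t)\le181\Delta.$$
Now (i), (ii) and (17) give
$$|\eta^\omega(t)-\eta^{\omega'}(t')|\le\frac\ell{90}\cdot45\Delta+\frac{2\cdot6400\cdot181}\Lambda\,\ell\Delta\le\ell\Delta .$$
This proves (18).

By (18), the formula $\eta(u_t^\omega)=\eta^\omega(t)$ defines an $\ell$-Lipschitz function on a subset of $\mathcal C$. Extend it to $\mathcal C$ by McShane's formula
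$$\eta(\varphi)=\inf_{\omega\in\Sigma,\ t\in\mathbb R}\big(\eta^\omega(t)+\ell\|\varphi-u_t^\omega\|_{\mathcal C}\big),$$
and truncate its values to $[0,r]$. Then (2) holds. By (iv), every $u^\omega$ with $\omega\in\Sigma$ belongs to $\mathcal K$.

By (17), $\Sigma$ is a Lipschitz image of a subset of $\mathcal A$. Hence, by (15),
$$\dim_H\mathcal A\ge\frac D{13}\ge\frac r{13\cdot12800\,h}=c''rKS,$$
with an absolute constant $c''>0$. By (5), $\mathcal R(0,\kappa K)\le2\kappa KS$. This proves the second bound in (10), and with it Theorem B. ∎

## 5. Proof of Corollary C

By (4) and monotonicity, it suffices to find the orders of $\mathcal R(L,0)$ and $\mathcal R(0,K)$ for large arguments. When $K$ is bounded, the term in $L$ dominates. Weyl's law gives $\lambda_k\asymp k^{2/n}$. Below, $m$ is the number of terms in the sum under consideration. By (5), $\mathcal R(0,K)\asymp KS_m$.

**The nonlocal case.** Here $a_k\asymp k^{-1/n}$. For $\mathcal R(L,0)$ we have $m\asymp L^{n/3}$. Thus $L\sum_{k\le m}a_k$ has order $L\log L$ for $n=1$, and $L^{(n+2)/3}$ for $n\ge2$.

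For $\mathcal R(0,K)$ we have $m^{4/n}S_m\asymp K$. Moreover, $S_m$ has order $1$, $\sqrt{\log(1+m)}$ or $m^{1/2-1/n}$, according as $n=1$, $n=2$ or $n\ge3$. So $KS_m$ has order $K$, $K\sqrt{\log K}$ or $K^{(2n+4)/(n+6)}$, respectively. Apply Theorems A and B with $V=4a_1M$.

**The local case.** For $\mathcal R(L,0)$ we have $m\asymp L^{n/2}$, which gives $L^{1+n/2}$. For $\mathcal R(0,K)$ we have $m^{2/n+1/2}\asymp K$, which gives $K\sqrt m\asymp K^{(2n+4)/(n+4)}$. Proposition 1(b) gives $L\ell V\lesssim K\log(2+L+K)$. Apply Theorems A and B. ∎

**Remark.** For the Laplacian, the examples can be written in the exact form $b(Bv)$ of [R], with a nonlinear operator $B$ satisfying (H.B). The eigenfunctions are bounded. By shrinking the ball in Section 4.1 and the length $h'$ in Section 4.3, we can therefore arrange that $\|f(v)\|_{L^\infty}\le M\|e_1\|_{L^\infty}$. Take $M=M_b/\|e_1\|_{L^\infty}$ and $B=f/L_b$, and let $b(s)$ be the truncation of $L_bs$ to $[-M_b,M_b]$. Thus the nonlocal estimates of Corollary C are sharp among equations of this form, with $L=L_bL_B$ and $K\asymp M_bL_bL_BL_\eta$.
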